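# CONNECTED AND DISCONNECTED PHASES IN SUBLINEAR OPTIMAL PARTITIONS

Claude

*Autonomous unpublished manuscript*

We consider partitions of a bounded domain in $\mathbb R^d$ into $k$ open sets, the phases, that minimize the sum of the optimal constants of the embeddings $H^1_0\subset L^q$. For $q=2$ the cost of a phase is its first Dirichlet eigenvalue, and for $q=1$ it is the reciprocal of its torsional rigidity. Fioravanti, Soave and Tortone asked for which $q\in[1,2]$ the optimal phases are connected, and whether optimal partitions behave continuously as $q\uparrow2$.

We answer these questions for all $d\ge2$ and $k\ge2$. The only exponent for which the phases are connected in every smooth domain is $q=2$. In each fixed domain that is convex or of class $C^2$, the phases are connected for all $q$ close to $2$, and they converge along subsequences to those of the linear problem. Some regularity is necessary: in a suitable domain of class $C^{0,\alpha}$ for all $\alpha<1$, every optimal partition has a phase with infinitely many components, for every $q<2$.

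## 1. Introduction and results.

1.1. *Introduction and motivation.* Divide a bounded domain into $k$ disjoint open sets so that the sum of their first Dirichlet eigenvalues is least. This problem describes $k$ populations, or condensates, that exclude each other completely. Existence and regularity of optimal partitions were established by Conti, Terracini and Verzini [8] and by Caffarelli and Lin [7]. The optimal phases are connected. The reason is that the first eigenvalue of a set is determined by a single component, so any other component could be handed to a neighbor.

Recently, Fioravanti, Soave and Tortone [10] developed the corresponding theory for torsional rigidity. Both costs belong to the family $\lambda_q$, $1\le q\le2$, defined in (1.1) below. For $q<2$ every component of a set lowers its cost (see [5]), and the argument for connectedness breaks down. This led the authors of [10] to ask for which $q\in[1,2]$ optimal partitions have connected phases. They also asked whether the qualitative behavior changes continuously as $q\uparrow 2$.

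We show that the answer depends on whether the exponent or the domain is chosen first. For a given $q<2$, there are smooth domains in which a phase must have as many components as we wish (Theorem 1.2). For a given smooth domain, the phases are connected once $q$ is close to $2$ (Theorem 1.4).

Both results come from comparing two amplitudes. In a region of width $r$, the sublinear equation sustains by itself a solution of size $r^{2/(2-q)}$. If the surrounding phase is no larger than this when it reaches the region, it can be cut off cheaply, and a distant phase may take over. This happens at the tip of a thin spike. In a regular domain we prove a lower bound for the amplitude by a power of $r$ that does not depend on $q$. For $q$ close to $2$ it exceeds $r^{2/(2-q)}$ and excludes small components.

The closest earlier results concern a single sign-changing equation. Bonheure, Moreira dos Santos, Parini, Tavares and Weth [3] found nodal solutions of sublinear problems that locally minimize the energy in dumbbell domains. Unique continuation and the role of the order $2/(2-q)$ were studied by Soave and Weth [14] and by Soave and Terracini [13]. Here we need statements about all global minimizers of the partition problem, and estimates that are uniform in $q$ and valid up to the boundary.

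In Section 1.2 we set up the variational problem. The results are stated in Sections 1.3 and 1.4, and standard tools are collected in Section 1.5. Sections 2 and 3 contain the proofs of the two theorems, and Section 4 proves the basic properties of minimizers. Throughout, $d\ge2$ and $k\ge2$ are fixed.

1.2. *The variational problem.* We write $B_r(x)$ for the open ball of radius $r$ around $x$, and $B_r=B_r(0)$. A domain is a connected open set. Functions in $H^1_0$ are extended by zero to $\mathbb R^d$.

1.2.1. *The cost of a phase.* For a nonempty bounded open set $\omega$ and $q\in[1,2]$, let

$$
\lambda_q(\omega)=\min_{0\ne u\in H^1_0(\omega)}\frac{\|\nabla u\|_2^2}{\|u\|_q^2}.\tag{1.1}
$$

This is the quantity $\lambda_{2,q}$ of [10]. For $q<2$ put $J(\omega)=\lambda_q(\omega)^{-q/(2-q)}$. Optimizing over multiples of $u$ gives

$$
\frac{2-q}{q}\,J(\omega)=\max_{u\in H^1_0(\omega)}\Big[\frac2q\int|u|^q-\int|\nabla u|^2\Big].\tag{1.2}
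$$

Hence $J$ is increasing and *additive* over disjoint open sets. Moreover, a nonnegative minimizer in (1.1) is nonzero on each component of $\omega$. Being superharmonic, it is positive throughout $\omega$. By scaling,

$$
J(B_r)=r^\theta J(B_1),\qquad \theta=d+\frac{2q}{2-q}=d-2+\frac4{2-q}.\tag{1.3}
$$

1.2.2. *Optimal partitions.* Let $\Omega$ be bounded and open. An *optimal partition* is a $k$-tuple of pairwise disjoint nonempty open subsets $\omega_i\subset\Omega$, the *phases*, that minimizes $\sum_i\lambda_q(\omega_i)$. In terms of functions, the problem reads

$$
E_q(\Omega)=\inf\Big\{\sum_{i=1}^k\|\nabla u_i\|_2^2:\ u_i\in H^1_0(\Omega),\ u_i\ge0,\ \|u_i\|_q=1,\ u_iu_j=0\text{ for }i\ne j\Big\}.\tag{1.4}
$$

For a minimizer $U=(u_1,\dots,u_k)$ of (1.4), we write

$$
\lambda_i=\|\nabla u_i\|_2^2,\qquad f_i=\lambda_iu_i^{q-1}\mathbb 1_{\{u_i>0\}}.
$$

**LEMMA 1.1** (Minimizers). *Let $q\in[1,2]$, and let $\Omega\subset B_L$ be open and contain a ball of radius $1/L$. Then (1.4) has a minimizer. There is $\Lambda=\Lambda(d,k,L)\ge1$ such that every minimizer has properties* (i) *and* (ii).

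(i) *We have $\Lambda^{-1}\le\lambda_i\le\Lambda$ and $u_i\le\Lambda$. In the sense of distributions,*

$$
-\Delta u_i\le f_i\ \text{ in }\mathbb R^d,\qquad
-\Delta\Big(u_i-\sum_{j\ne i}u_j\Big)\ge f_i-\sum_{j\ne i}f_j\ \text{ in }\Omega.\tag{1.5}
$$

(ii) *Each $u_i$ is continuous in $\Omega$ and solves $-\Delta u_i=f_i$ in $\{u_i>0\}$. These sets form an optimal partition, and $\lambda_q(\{u_i>0\})=\lambda_i$.*

(iii) *Conversely, let $q<2$ and let $(\omega_i)$ be an optimal partition. Then there is a minimizer such that, for each $i$, the sets $\omega_i$ and $\{u_i>0\}$ differ by a null set and have the same number of components.*

For the proof see Section 4. By (iii), we may assume that $\omega_i=\{u_i>0\}$ when proving the theorems.

1.3. *Disconnected phases.* Our first result shows that connectedness fails in the whole sublinear range.

**THEOREM 1.2** (Disconnected phases for $q<2$).

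(i) *For every $q_1\in[1,2)$ and $m\in\mathbb N$ there is a bounded $C^\infty$ domain $\Omega\subset\mathbb R^d$, diffeomorphic to a ball, with the following property. For every $q\in[1,q_1]$, every optimal partition of $\Omega$ has a phase with at least $m$ components.*

(ii) *There is a bounded domain $\Omega\subset\mathbb R^d$, whose boundary is of class $C^{0,\alpha}$ for all $\alpha<1$ and is smooth away from one point, with the following property. For every $q\in[1,2)$, every optimal partition of $\Omega$ has a phase with infinitely many components.*

For the proof see Section 2.

REMARK 1.3. The extra components do not lie behind bottlenecks. They occupy the tips of spikes of width $\varepsilon$ and length of order $\varepsilon\log^2\varepsilon$, along which the boundary is a graph.

1.4. *The limit $q\uparrow2$.* In a regular domain, the sublinear problem inherits connectedness from the linear one.

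**THEOREM 1.4** (Connected phases for $q$ close to $2$). *Let $\Omega\subset\mathbb R^d$ be a bounded domain that is convex or of class $C^2$.*

(i) *There is $q_0=q_0(\Omega,k)<2$ such that, for every $q\in(q_0,2]$, all phases of all optimal partitions of $\Omega$ are connected.*

(ii) *Let $q_n\uparrow2$, and let $(\omega_{i,n})_i$ be optimal for $q_n$. Along a subsequence, $|\omega_{i,n}\triangle\omega_i|\to0$ for all $i$, where $(\omega_i)_i$ is optimal for $q=2$.*

For the proof see Section 3. Together, the two theorems answer the question of [10].

**COROLLARY 1.5.** *Let $q\in[1,2]$. Optimal partitions have connected phases in every bounded smooth domain if and only if $q=2$.*

REMARK 1.6. The number $q_0$ is obtained by compactness and is not explicit. By Theorem 1.2, it cannot be chosen independently of $\Omega$, and it need not exist for Hölder domains. We do not decide whether it exists for all Lipschitz domains, nor whether convexity implies connectedness for all $q\in[1,2]$.

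1.5. *Preliminaries.*

1.5.1. *The Faber–Krahn inequality.* By symmetrization, every nonnegative, compactly supported $u\in H^1(\mathbb R^d)$ with $\|u\|_q=1$ satisfies

$$
\|\nabla u\|_2^2\ge\lambda_q(B_1)\Big(\frac{|\{u>0\}|}{|B_1|}\Big)^{-\beta},\qquad\beta=\frac2d+\frac2q-1>0.\tag{1.6}
$$

Thus balls minimize $\lambda_q$ among open sets of given volume. Up to null sets, they are the only minimizers; see [4].

1.5.2. *Subsolutions.* If $0\le w\in H^1(B_{2s})$ and $-\Delta w\le\Lambda s^{-2}w$, then

$$
\sup_{B_s}w^2\le C(d,\Lambda)\,s^{-d}\int_{B_{2s}}w^2;\tag{1.7}
$$

see [11], Theorem 8.17. We reduce sublinear inequalities to linear ones by means of

$$
t^{q-1}\le a^{q-2}(t+a),\qquad t,a>0,\ q\in[1,2].\tag{1.8}
$$

1.5.3. *Kernels of a ball.* Let $B$ be a ball with radius in $[1,2]$, and let $\delta(x)=\operatorname{dist}(x,\partial B)$. The explicit formulas for its Green function and Poisson kernel give

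$$
c\,\delta(x)\delta(y)\le G_B(x,y)\le\frac{C\delta(x)}{|x-y|^{d-1}},\qquad P_B(x,z)\le\frac{C\delta(x)}{|x-z|^d},\tag{1.9}
$$

with constants depending only on $d$.

## 2. Disconnected phases: Proof of Theorem 1.2.

The domain consists of $k$ balls joined by thin tubes. One ball, $B$, is slightly larger than the others and carries spikes. In Sections 2.1 and 2.2 we show that one phase fills $B$, except for small disjoint neighborhoods of its openings. This phase has a larger value of $J$ than some other phase. Since the cost is a convex decreasing function of $J$, the other phase profits more from additional space. In Section 2.3 we deduce that the first phase cannot keep the tip of any sufficiently thin spike to itself.

2.1. *One phase dominates the large ball.* Let $D_i=B_1(4(i-1)e_1)$ for $i=1,\dots,k$, and let $L=4k$.

**LEMMA 2.1.** *There are $\eta\in(0,1/2)$ and $c_0>0$ with the following property. Put $B=B_{1+\eta}$, and let $\Omega$ be open with*

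$$
B\cup D_2\cup\dots\cup D_k\subset\Omega\subset B_L,\qquad|\Omega|\le k|B|.\tag{2.1}
$$

*Let $q\in[1,2]$ and let $U$ be a minimizer of (1.4). After relabeling its entries,*

$$
\int_BG_B(x,y)\Big(f_1-\sum_{j\ge2}f_j\Big)(y)\,dy\ge c_0\,\delta(x),\qquad x\in B.\tag{2.2}
$$

PROOF. Suppose that the assertion fails for $\eta=c_0=1/n$ and all $n\ge3$, with counterexamples $\Omega_n$, $q_n$, $U_n$. By Lemma 1.1, we may pass to a subsequence along which $q_n\to q$ and $U_n\to U$ weakly in $H^1$ and boundedly almost everywhere.

Let $D=\bigcup_iD_i$. Since $|\Omega_n\setminus D|\to0$, the limit vanishes outside $D$ and is admissible for $E_q(D)$. Using the $k$ balls as competitors in $\Omega_n$, we get
$$
\sum_i\|\nabla u_i\|_2^2\le k\lambda_q(B_1).
$$
By (1.6) and the strict convexity of $t\mapsto t^{-\beta}$, the limit is a minimizer for $D$, and each of its phases has volume $|B_1|$ and cost $\lambda_q(B_1)$. Each phase is therefore a unit ball up to a null set, and hence one of the $D_i$. We label them so that $u_1>0$ almost everywhere in $D_1$.

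The sets $Z_n=B_{1+1/n}\setminus\{u_{1,n}>0\}$ satisfy $|Z_n|\to0$. Furthermore,
$$
f_{1,n}\ge\Lambda^{-1}\min\{u_{1,n},1\},\qquad\sum_{j\ge2}f_{j,n}\le\Lambda^2\,\mathbb 1_{Z_n}\quad\text{in }B_{1+1/n}.
$$
By (1.9), the left-hand side of (2.2) is at least
$$
\delta(x)\Big(c\int_{B_{1/2}}\min\{u_{1,n},1\}-C|Z_n|^{1/d}\Big).
$$
The bracket converges to a positive number. For large $n$ this contradicts the choice of $U_n$. □

2.2. *The domains.* Fix $\eta$, $c_0$ and $B$ as in Lemma 2.1, and put $R=1+\eta$. Let $\sigma>0$ be small, depending only on $d$ and $k$.

Let $p_0=Re_1$, and let $p_1,p_2,\dots$ be finitely or infinitely many points of $\partial B\cap\{x_1<-1/2\}$. Choose $s_n>0$ with $\sum_{n\ge0}s_n\le\sigma$ so that the balls $B_{s_n}(p_n)$ are pairwise disjoint. Put
$$
\varepsilon_n=s_n^4,\qquad\ell_n=\varepsilon_n\log^2\varepsilon_n.
$$

Join $B,D_2,\dots,D_k$ by thin tubes along the positive $x_1$-axis, and round off the junctions. This gives a smooth domain $\Omega_0\subset B_L$, diffeomorphic to a ball. We take the tubes so thin that $\Omega_0\cap\partial B\subset B_{\varepsilon_0}(p_0)$, and that $A_0=\Omega_0\setminus\overline B$ lies in $\{x_1>0\}$ and has volume at most $(k-1)|B_1|+\sigma$.

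Next fix a smooth $g:[0,\infty)\to[0,1]$ with $g=1$ on $[0,2/3]$ and $g=0$ on $[3/4,\infty)$. For $n\ge1$ and unit vectors $\xi$, let $g_n(\xi)=5\ell_n\,g(|R\xi-p_n|/\varepsilon_n)$. Define

$$
\Omega=\Omega_0\cup\Big\{r\xi:\ |\xi|=1,\ 0\le r<R+\sum_{n\ge1}g_n(\xi)\Big\}.\tag{2.3}
$$

The $n$th *spike* is $A_n=\{r\xi:R<r<R+g_n(\xi)\}$. Use orthonormal coordinates $(x',t)\in\mathbb R^{d-1}\times\mathbb R$ centered at $p_n$, with the $t$-axis along the outer normal of $B$. For small $\sigma$ we have $A_n\subset B_{s_n}(p_n)$ and

$$
\{|x'|<\varepsilon_n/2,\ 0<t<4\ell_n\}\subset A_n\subset\{|x'|<\varepsilon_n\},\qquad\Omega\cap\partial A_n\subset\{t\le0\}.\tag{2.4}
$$

For small $\sigma$, condition (2.1) holds as well, and the open sets
$$
O_0=A_0\cup B_{s_0}(p_0),\qquad O_n=B_{s_n}(p_n)\quad(n\ge1)
$$
are pairwise disjoint.

From now on $U$ is a minimizer for $\Omega$, labeled as in Lemma 2.1, and $\omega_i=\{u_i>0\}$. The next lemma plays the role of the clean-up lemma of Caffarelli, Karakhanyan and Lin [6]. Here it follows from the Poisson formula.

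**LEMMA 2.2.** *If $\sigma$ is small enough, then for every $q\in[1,2]$,*
$$
B\setminus\bigcup_{n\ge0}O_n\subset\omega_1,\qquad\omega_2\cup\dots\cup\omega_k\subset\bigcup_{n\ge0}O_n.
$$

PROOF. Let $w=u_1-\sum_{j\ge2}u_j$. Its trace on $\partial B$ is at least $-\Lambda$, and it vanishes outside $\Omega\cap\partial B\subset\bigcup_nB_{\varepsilon_n}(p_n)$. Let $x\in B$ satisfy $|x-p_n|\ge s_n$ for all $n$. By (1.5), the comparison principle, (2.2) and (1.9),
$$
w(x)\ge c_0\delta(x)-C\delta(x)\sum_{n\ge0}\varepsilon_n^{d-1}s_n^{-d}.
$$
The sum equals $\sum_ns_n^{3d-4}\le\sigma$. Thus $w(x)>0$ if $\sigma$ is small, which proves the first inclusion. The second follows because $\Omega\setminus B\subset\bigcup_nO_n$. □

We decrease $\sigma$ so that $\sigma\le\eta/2$ and $\sum_n|O_n|\le(k-1)|B_{1+\eta/4}|$. After relabeling $\omega_2,\dots,\omega_k$, Lemma 2.2 gives

$$
B_{1+\eta/2}\subset\omega_1,\qquad|\omega_2|\le|B_{1+\eta/4}|.\tag{2.5}
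$$

2.3. *The tips of the spikes.* The main step is the following.

**PROPOSITION 2.3** (Capture of the tips). *For every $q_1\in[1,2)$ there is $\varepsilon_*=\varepsilon_*(d,k,q_1)>0$ with the following property. If $q\in[1,q_1]$, $n\ge1$ and $\varepsilon_n\le\varepsilon_*$, then $A_n$ meets $\omega_2\cup\dots\cup\omega_k$.*

PROOF. We drop the index $n$ and use the coordinates of (2.4). Constants may depend on $d$, $k$ and $q_1$. Assume that $A$ meets none of $\omega_2,\dots,\omega_k$.

We first estimate $u_1$ in $A^+=A\cap\{t>0\}$. With $a=(4\Lambda\varepsilon^2)^{1/(2-q)}$, (1.5) and (1.8) give
$$
-\Delta u_1\le\frac{u_1+a}{4\varepsilon^2}.
$$
Consider the barrier
$$
b(x',t)=2\cos(x_1'/\varepsilon)\,\big(a+\Lambda e^{-t/(2\varepsilon)}\big).
$$
Since $\cos1>1/2$, we have $b\ge a$ on $\overline{A^+}$. Therefore
$$
-\Delta b\ge\frac{3b}{4\varepsilon^2}\ge\frac{b+a}{4\varepsilon^2}\quad\text{in }A^+.
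$$
On $\partial A^+\cap\{t=0\}$ we have $b\ge\Lambda\ge u_1$, and the rest of $\partial A^+$ lies in $\partial\Omega$. Hence $z=(u_1-b)_+$ belongs to $H^1_0(A^+)$, and testing with it gives $\|\nabla z\|_2^2\le(4\varepsilon^2)^{-1}\|z\|_2^2$. But $A^+$ lies in a slab of width $2\varepsilon$, so its first Dirichlet eigenvalue is at least $\pi^2/(4\varepsilon^2)$. Thus $z=0$.

Since $e^{-\ell/(2\varepsilon)}=\exp(-\frac12\log^2\varepsilon)$, we obtain, for small $\varepsilon$,

$$
u_1\le C\varepsilon^{2/(2-q)}\qquad\text{in }A\cap\{t\ge\ell\}.\tag{2.6}
$$

Now we cut the first phase along $\Sigma=A\cap\{t=2\ell\}$. Let $\zeta=\min\{1,|t-2\ell|/\varepsilon\}$ in $A$, and $\zeta=1$ in $\Omega\setminus A$. Then $\zeta u_1\in H^1_0(\omega_1\setminus\Sigma)$. The set $\{\zeta<1\}$ has volume at most $C\varepsilon^d$, and (2.6) holds on it. Testing the equation for $u_1$ with $\zeta^2u_1$ and using both expressions for $\theta$ in (1.3), we find
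$$
\|\nabla(\zeta u_1)\|_2^2=\lambda_1\int\zeta^2u_1^q+\int u_1^2|\nabla\zeta|^2\le\lambda_1+C\varepsilon^\theta,\qquad\int(\zeta u_1)^q\ge1-C\varepsilon^\theta.
$$
Consequently, $\lambda_q(\omega_1\setminus\Sigma)\le\lambda_1+C\varepsilon^\theta$.

Let $T=A\cap\{t>2\ell\}$ and $\omega_1'=\omega_1\setminus(T\cup\Sigma)$. These are disjoint open sets, and their union contains $\omega_1\setminus\Sigma$. Write
$$
J_1=J(\omega_1'),\qquad J_2=J(\omega_2),\qquad J_T=J(T),\qquad\Phi(s)=s^{-(2-q)/q},
$$
so that $\lambda_q=\Phi\circ J$. By additivity of $J$,

$$
\Phi(J_1+J_T)\le\lambda_1+C\varepsilon^\theta.\tag{2.7}
$$

By our assumption, $(\omega_1',\,\omega_2\cup T,\,\omega_3,\dots,\omega_k)$ is an admissible partition. Optimality gives

$$
\lambda_1+\Phi(J_2)\le\Phi(J_1)+\Phi(J_2+J_T).\tag{2.8}
$$

Combining (2.7) and (2.8), we obtain

$$
\int_0^{J_T}\!\!\int_{J_2}^{J_1}\Phi''(s+s')\,ds\,ds'\le C\varepsilon^\theta.\tag{2.9}
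$$

By (2.5) and the Faber–Krahn inequality,
$$
J_1-J_2\ge J(B_{1+\eta/2})-J(B_{1+\eta/4})\ge c.
$$
Also $\Phi''\ge c$ on $(0,J(B_L)]$, which contains all arguments in (2.9). Hence $J_T\le C\varepsilon^\theta$.

On the other hand, by (2.4), $T$ contains at least $\ell/\varepsilon=\log^2\varepsilon$ disjoint balls of radius $\varepsilon/2$. Hence $J_T\ge c\,\varepsilon^\theta\log^2\varepsilon$. The two bounds are incompatible for small $\varepsilon$. □

2.4. *Conclusion of the proof of Theorem 1.2.* By Lemma 2.2, each of $\omega_2,\dots,\omega_k$ lies in the union of the disjoint open sets $O_n$. Such a phase has at least as many components as there are sets $O_n$ that it meets.

For (i), take $(k-1)m$ spikes, all with $\varepsilon_n\le\varepsilon_*(d,k,q_1)$. The domain (2.3) is smooth and diffeomorphic to a ball. By Proposition 2.3, each spike meets one of the $k-1$ phases $\omega_2,\dots,\omega_k$. One of these phases therefore meets at least $m$ spikes.

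For (ii), take infinitely many spikes with $p_n\to-Re_1$. The boundary is smooth away from $-Re_1$. The functions $g_n$ have disjoint supports, and their $C^{0,\alpha}$ norms are at most $C\varepsilon_n^{1-\alpha}\log^2\varepsilon_n$. For each $\alpha<1$ this is bounded in $n$, so the boundary is of class $C^{0,\alpha}$. For each $q<2$, Proposition 2.3 with $q_1=q$ applies to all but finitely many spikes. One of $\omega_2,\dots,\omega_k$ therefore meets infinitely many of them. □

## 3. Connected phases for $q$ close to $2$: Proof of Theorem 1.4.

In this section $\Omega$ is a bounded domain that is convex or of class $C^2$.

Let $q_n\in[1,2]$ tend to $2$, and let $U_n$ be corresponding minimizers. Along a subsequence, $U_n$ converges weakly in $H^1$ and boundedly almost everywhere to some $U$ that is admissible for $E_2(\Omega)$. Renormalizing a minimizer for $q=2$ shows that $\limsup_nE_{q_n}(\Omega)\le E_2(\Omega)$. By lower semicontinuity,

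$$
U\text{ is a minimizer for }q=2,\qquad U_n\to U\text{ in }L^2\text{ and a.e.},\qquad\lambda_{i,n}\to\lambda_i.\tag{3.1}
$$

The main step is a lower bound that does not deteriorate as $n\to\infty$.

**PROPOSITION 3.1** (Uniform nondegeneracy). *Assume (3.1). There are $\gamma,c_1>0$ and $s_0,\tau\in(0,1/2]$ such that the following holds for all large $n$. If $x_0\in\Omega$, $s\le s_0$, and $S\subset B_s(x_0)$ is measurable with $|S|\ge(1-\tau)|B_s|$, then*

$$
\sup_S|U_n|^2\ge c_1s^\gamma.\tag{3.2}
$$

We prove this in Sections 3.1 and 3.2, and deduce the theorem in Section 3.3.

3.1. *A frequency estimate.* We use Almgren's frequency [2], which was applied to optimal partitions in [7]. As in [9], it is defined with a cutoff function. Following the idea of [1], we deform the balls so that the boundary contributes with a good sign.

If $\Omega$ is convex, let $\varphi=0$. Otherwise, the exterior ball condition gives a $K$ with
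$$
(x-x_0)\cdot\nu(x)\ge-K|x-x_0|^2\qquad\text{for }x\in\partial\Omega,\ x_0\in\overline\Omega,
$$
where $\nu$ is the outer normal. In this case fix $\varphi\in C_c^\infty(\mathbb R^d)$ with $\partial_\nu\varphi\ge K$ on $\partial\Omega$.

For $x_0\in\overline\Omega$ and $y=x-x_0$, put
$$
\rho=|y|\,e^{\varphi(x)-\varphi(x_0)},\qquad\mu=|\nabla\log\rho|^2,\qquad
X=\frac{\nabla\log\rho}{\mu}=\frac{y+|y|^2\nabla\varphi}{1+2y\cdot\nabla\varphi+|y|^2|\nabla\varphi|^2}.
$$
We work in $\{\rho\le r_1\}$, where $r_1\in(0,1)$ is small. In this subsection, $r_1$ and all constants depend only on $\Omega$ and $k$. In this region $X$ is smooth, $|y|/2\le\rho\le2|y|$, and

$$
X\cdot\nabla\rho=\rho,\qquad\mu|X|^2=1,\qquad DX=\mathrm{Id}+O(|y|),\qquad\operatorname{div}(\mu X)=(d-2+O(|y|))\,\mu.\tag{3.3}
$$

In the $C^2$ case, $X\cdot\nu\ge0$ on $\partial\Omega$. In the convex case, $-X$ points toward $x_0$.

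Fix a smooth function $\psi_0$ with $\psi_0=1$ on $[0,1/2]$, $\psi_0'<0$ on $(1/2,1)$ and $\psi_0=0$ on $[1,\infty)$. For $r\le r_1$ let
$$
\psi=\psi_0(\rho/r),\qquad\kappa=r\,\partial_r\psi\ge0,\qquad\text{so that}\quad\nabla\psi=-\kappa\mu X.
$$
Let $U$ be a minimizer for some $q\in[1,2]$, and put $F=\sum_i\lambda_iu_i^q$. With $\partial_X=X\cdot\nabla$, define
$$
D(r)=\int\psi|\nabla U|^2,\qquad H(r)=\int\kappa\mu|U|^2,\qquad I(r)=\int\kappa\mu\,U\cdot\partial_XU.
$$
Finally, let $h(r)=r^{2-d}H(r)$, and let $N=(I+H)/H$ wherever $H>0$.

**LEMMA 3.2.** *There is a constant $C_1$ with the following property. Let $x_0\in\Omega$ and $r_*\le r_1$. Assume that $h(r_*)\ge a>0$ and $N(r_*)\le N_*$, and put $\gamma=C_1N_*$. If*

$$
\gamma(2-q)\le2\qquad\text{and}\qquad a^{(2-q)/2}>r_*,\tag{3.4}
$$

*then, for $0<s\le r\le r_*$,*

$$
h(s)\ge(s/r)^\gamma h(r),\qquad D(r)+H(r)\le\gamma H(r).\tag{3.5}
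$$

PROOF. Testing the equation for $u_i$ with $\psi u_i$ and summing over $i$, we get

$$
I=D-\int\psi F,\qquad rI'=rD'-\int\kappa F.\tag{3.6}
$$

Since $r\,\partial_r\kappa=-\partial_X\kappa$, an integration by parts and (3.3) give

$$
rH'=\int\kappa\operatorname{div}(\mu X|U|^2)=(d-2+O(r))H+2I.\tag{3.7}
$$

Let $\Theta_t$ be the flow of $Y=\psi X$. By the direction of $X$, we have $\Theta_{-t}(\Omega)\subset\Omega$ for $t\ge0$. After normalization, $U\circ\Theta_t$ is therefore admissible in (1.4). The right derivative of its energy at $t=0$ is nonnegative, that is,
$$
\int\Big(2\sum_i\nabla u_i\cdot DY\,\nabla u_i-|\nabla U|^2\operatorname{div}Y+\frac2qF\operatorname{div}Y\Big)\ge0.
$$
Here $DY=\psi\,DX-\kappa\mu\,X\otimes X$ and $\operatorname{div}Y=\psi\operatorname{div}X-\kappa$. Since $rD'=\int\kappa|\nabla U|^2$, this yields

$$
rD'\ge(d-2-Cr)D+2\int\kappa\mu|\partial_XU|^2-C\int\psi F.\tag{3.8}
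$$

Next we bound the terms containing $F$. The identity $\int\operatorname{div}(\psi X|U|^2)=0$ reads
$$
\int\psi|U|^2\operatorname{div}X=\int\kappa|U|^2-2\int\psi\,U\cdot\partial_XU.
$$
We have $\operatorname{div}X\ge1$, and $\mu$ is comparable to $r^{-2}$ on the support of $\kappa$. Young's inequality therefore gives

$$
\int(\psi+\kappa)|U|^2\le Cr^2(D+H).\tag{3.9}
$$

Call a radius $r$ *good* if $h(r)>0$ and $h(r)^{(2-q)/2}>r$. For a good radius, Hölder's inequality and (3.9) give

$$
\int(\psi+\kappa)F\le Cr^2(D+H)\big(r^{2-d}(D+H)\big)^{-(2-q)/2}\le Cr(D+H).\tag{3.10}
$$

If $r_1$ is small, (3.6) and (3.10) imply $D+H\le2(I+H)$. In particular $N>0$. By the Cauchy–Schwarz inequality, $I^2\le H\int\kappa\mu|\partial_XU|^2$. Combining this with (3.6), (3.7), (3.8) and (3.10), we get
$$
r(I+H)'\ge(d-2-Cr)(I+H)+\frac{2I^2}H+2I=\Big(d-2-Cr+\frac{2I}H\Big)(I+H).
$$
Together with (3.7), this shows that at every good radius

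$$
(\log N)'\ge-C_0,\qquad r(\log h)'\le2N-2+Cr\le2N.\tag{3.11}
$$

Put $C_1=2e^{C_0}$. By (3.4), $r_*$ is good. Let $(r_-,r_*]$ be the maximal interval of good radii ending at $r_*$. On this interval (3.11) gives $2N\le\gamma$, and then (3.5). In particular,
$$
h(r)^{(2-q)/2}\ge a^{(2-q)/2}\Big(\frac r{r_*}\Big)^{\gamma(2-q)/2}\ge\frac{a^{(2-q)/2}}{r_*}\,r.
$$
The factor in front of $r$ exceeds one. If $r_-$ were positive, then by continuity all radii near $r_-$ would be good, contrary to maximality. Hence $r_-=0$. □

3.2. *Proof of Proposition 3.1.* We first show that the limit $U$ in (3.1) vanishes on no ball in $\Omega$. Otherwise the interior $Z$ of $\{x\in\Omega:U(x)=0\}$ is nonempty. Since $\Omega$ is connected, there is $z\in\Omega\cap\partial Z$. The function $U$ is nonzero at points arbitrarily close to $z$, so $H(r_*)>0$ for the center $z$ and some $r_*\le r_1$. The same holds for a nearby center $x_0\in Z$. For $q=2$, condition (3.4) is automatic. Lemma 3.2 then gives $H(r)>0$ for all $r\le r_*$, which contradicts $x_0\in Z$.

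Take $r_1$ so small that $\{r_1/2<\rho<r_1\}$ meets $\Omega$ for every center $x_0\in\overline\Omega$. For the limit $U$, the quantity $h(r_1)$ is then a positive continuous function of $x_0\in\overline\Omega$. By $L^2$ convergence, there is $a>0$ such that $h(r_1)\ge a$ for $U_n$, for all centers and all large $n$. Since $I\le D\le k\Lambda$, there is also a uniform bound $N(r_1)\le N_*$. As $q_n\to2$, condition (3.4) holds with $r_*=r_1$ for all large $n$.

Fix such an $n$ and a center $x_0\in\Omega$. From here on, constants may depend on $a$ and $\gamma$, but not on $n$ or $x_0$. Let $e(s)$ be the mean of $|U_n|^2$ over $B_s(x_0)$. The support of $\kappa$ lies in $\overline{B_{2r}(x_0)}$, and $\psi=1$ on $B_{r/4}(x_0)$. Hence, by (3.9) and (3.5),
$$
h(r)\le Ce(2r),\qquad e(r/4)\le Ch(r).
$$
For $s\le s_0:=r_1/8$, another use of (3.5) gives

$$
e(s)\ge c\,h(s/2)\ge c\,s^\gamma,\qquad e(2s)\le Ch(8s)\le Ch(s/2)\le Ce(s).\tag{3.12}
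$$

Let $b=s^{2/(2-q_n)}$ if $q_n<2$, and $b=0$ if $q_n=2$. By (1.5) and (1.8),
$$
-\Delta(u_{i,n}+b)\le\Lambda s^{-2}(u_{i,n}+b).
$$
Moreover, $b^2\le s^\gamma$ by (3.4). From (1.7) and (3.12) we obtain
$$
\sup_{B_s(x_0)}|U_n|^2\le C\big(e(2s)+s^\gamma\big)\le C_2\,e(s)
$$
for some $C_2\ge1$. Put $\tau=1/(2C_2)$. If $|S|\ge(1-\tau)|B_s|$, then
$$
e(s)\le\sup_S|U_n|^2+\tau C_2\,e(s)=\sup_S|U_n|^2+\tfrac12e(s).
$$
Now (3.2) follows from (3.12). □

3.3. *Conclusion of the proof of Theorem 1.4.* Apply Proposition 3.1 to a constant sequence with $q_n=2$. It shows that the zero set of a minimizer has no density point in $\Omega$. Hence

$$
\text{every minimizer for }q=2\text{ is nonzero almost everywhere in }\Omega.\tag{3.13}
$$

This proves (ii). Indeed, in the situation of (3.1), almost every $x\in\Omega$ satisfies $u_i(x)>0$ for exactly one $i$, and then $x\in\omega_{i,n}$ for all large $n$. The indicator functions of the phases therefore converge almost everywhere.

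For (i), we first record a consequence of (3.13). If $U$ is a minimizer for $q=2$, then there are no nonzero $v,v'\in H^1_0(\Omega)$ with

$$
0\le v,v'\le u_i,\qquad vv'=0,\qquad\|\nabla v\|_2^2\le\lambda_i\|v\|_2^2.\tag{3.14}
$$

Otherwise, replacing $u_i$ by $v/\|v\|_2$ would give a minimizer that vanishes on $\{v'>0\}$.

This covers the case $q=2$. Given an optimal partition, choose normalized nonnegative first eigenfunctions $u_i$ of its phases. They form a minimizer. By (3.13), $u_i$ is nonzero on every component of $\omega_i$. Its restrictions to two different components would satisfy (3.14).

Now suppose that (i) fails. Then there are $q_n\uparrow2$ and minimizers $U_n$ satisfying (3.1) such that $\{u_{i,n}>0\}$ is disconnected for some fixed $i$.

Let $V_n$ be any component of this set, and put $v_n=u_{i,n}\mathbb 1_{V_n}$ and $M_n=\sup v_n\le\Lambda$. Then $v_n\in H^1_0(V_n)$ solves $-\Delta v_n=\lambda_{i,n}v_n^{q_n-1}$ in $V_n$. Therefore

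$$
\|\nabla v_n\|_2^2=\lambda_{i,n}\int v_n^{q_n},\qquad-\Delta v_n\le\Lambda M_n^{q_n-1}\quad\text{in }\mathbb R^d.\tag{3.15}
$$

For the second assertion, test the equation with $\phi\min\{v_n/t,1\}$, where $0\le\phi\in C_c^\infty(\mathbb R^d)$, and let $t\downarrow0$.

We claim that $\|v_n\|_1$ is bounded away from zero. Choose $x_0\in V_n$ with $v_n(x_0)\ge(1-\tau/2)M_n$, and put
$$
s=\delta_0M_n^{(2-q_n)/2}.
$$
Here $\delta_0>0$ is independent of $n$ and so small that $s\le s_0$ and $\Lambda\delta_0^2\le\tau/2$. By (3.15) and the mean value inequality,

$$
\frac1{|B_s|}\int_{B_s(x_0)}v_n\ge v_n(x_0)-\Lambda M_n^{q_n-1}s^2\ge(1-\tau)M_n.\tag{3.16}
$$

Hence $S=V_n\cap B_s(x_0)$ has measure at least $(1-\tau)|B_s|$. On $S$ we have $|U_n|=v_n\le M_n$. Proposition 3.1 gives
$$
M_n^2\ge c_1\delta_0^\gamma\,M_n^{\gamma(2-q_n)/2}.
$$
For large $n$ the last exponent is at most one, so $M_n\ge\min\{1,c_1\delta_0^\gamma\}$. Then $s$ is also bounded away from zero, and the claim follows from (3.16).

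Finally, apply this to two different components of $\{u_{i,n}>0\}$, with restrictions $v_n$ and $v_n'$. These functions are bounded in $H^1_0(\Omega)$. Along a subsequence, they converge weakly in $H^1$ and boundedly almost everywhere to functions $v$ and $v'$, which are nonzero by the claim. By (3.1) and the identity in (3.15), the limits satisfy (3.14). This contradiction proves (i). □

## 4. Analysis of the minimizers: Proof of Lemma 1.1.

The argument for (1.5) is that of Conti, Terracini and Verzini [8]. We include it to cover all $q\in[1,2]$, including $q=1$, where the nonlinearity is discontinuous.

4.1. *Existence and differential inequalities.* A minimizer exists by Rellich's theorem. Using $k$ disjoint balls as competitors bounds $\lambda_i$ from above, and the Poincaré and Hölder inequalities bound it from below. Both bounds are uniform in $q$.

A minimizer also minimizes
$$
\mathcal E(V)=\sum_j\frac{\|\nabla v_j\|_2^2}{\|v_j\|_q^2}
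$$
among tuples of nonzero nonnegative functions in $H^1_0(\Omega)$ with $v_jv_l=0$ for $j\ne l$.

Let $0\le\phi\in C_c^\infty(\mathbb R^d)$, and let $t\downarrow0$. By dominated convergence,

$$
\|(u_j-t\phi)_+\|_q^{-2}=1+\frac{2t}{\lambda_j}\int f_j\phi+o(t).\tag{4.1}
$$

Replace $u_i$ by $(u_i-t\phi)_+$, whose Dirichlet integral is at most that of $u_i-t\phi$. Minimality and (4.1) give $\int\nabla u_i\cdot\nabla\phi\le\int f_i\phi$. This is the first inequality in (1.5).

For the second, let $\phi$ be supported in $\Omega$. Put $w=u_i-\sum_{j\ne i}u_j$, and consider
$$
v_i=(w+t\phi)_+,\qquad v_j=(u_j-t\phi)_+\quad(j\ne i).
$$
This tuple is admissible, and $\sum_{j\ne i}v_j=(w+t\phi)_-$. Therefore
$$
\sum_j\|\nabla v_j\|_2^2=\|\nabla(w+t\phi)\|_2^2=\mathcal E(U)+2t\int\nabla w\cdot\nabla\phi+O(t^2).
$$
Each $\|\nabla v_j\|_2^2$ tends to $\lambda_j$. Since $v_i=u_i+t\phi$ on $\{u_i>0\}$,
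$$
\|v_i\|_q^{-2}\le1-\frac{2t}{\lambda_i}\int f_i\phi+o(t).
$$
Together with (4.1), this gives
$$
0\le\mathcal E(V)-\mathcal E(U)\le2t\Big[\int\nabla w\cdot\nabla\phi-\int\Big(f_i-\sum_{j\ne i}f_j\Big)\phi\Big]+o(t),
$$
which proves the second inequality.

By (1.8), $-\Delta(u_i+1)\le\lambda_i(u_i+1)$. The bound on $\sup u_i$ now follows from (1.7) and the Poincaré inequality. This proves (i).

4.2. *Continuity and the phases.* Since the $f_j$ are bounded, (1.5) shows that each $u_i$ is subharmonic up to a smooth function. Its means over shrinking balls thus converge at every point, and they define an upper semicontinuous representative. In the same way, with these representatives, $u_i-\sum_{j\ne i}u_j$ is lower semicontinuous in $\Omega$.

Let $x\in\Omega$. If $u_i(x)=0$, then $u_i$ is continuous at $x$, because it is nonnegative and upper semicontinuous. If $u_i(x)>0$, then upper semicontinuity and the convergence of the means imply that $\{u_i>0\}$ has density one at $x$. Hence $u_j(x)=0$ for $j\ne i$, and
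$$
\liminf_{y\to x}u_i(y)\ge\liminf_{y\to x}\Big(u_i-\sum_{j\ne i}u_j\Big)(y)\ge u_i(x).
$$
So $u_i$ is continuous in $\Omega$. In $\{u_i>0\}$, the two inequalities in (1.5) combine to give the equation.

We now use the characterization of $H^1_0(\omega)$ as the space of $H^1$ functions that vanish quasi-everywhere outside $\omega$; see [12]. It gives $u_i\in H^1_0(\{u_i>0\})$, and hence $\lambda_q(\{u_i>0\})\le\lambda_i$. On the other hand, every partition into open sets has cost at least $E_q(\Omega)$. This proves (ii).

For (iii), let $u_i$ be a normalized nonnegative minimizer in (1.1) for $\omega_i$. By (ii), these functions form a minimizer of (1.4). By Section 1.2.1, $\omega_i\subset\{u_i>0\}$. The difference $\{u_i>0\}\setminus\omega_i$ is relatively closed in $\{u_i>0\}$ and has capacity zero, because $u_i\in H^1_0(\omega_i)$. Such a set is Lebesgue null and does not disconnect any connected open set. This proves (iii). □
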